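\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}_n}
\newcommand{\Pz}{\mathrm{P}_0}
\newcommand{\Ind}{\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

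\title{Coverage of Credible Intervals under Order-Restricted Priors\\ in Multivariate Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Bayesian inference for the value at an interior point of a regression function that is nondecreasing in each of $d$ predictors. The prior is a step function on a grid of mesh $1/J$, with independent Gaussian heights conditioned to be ordered. Existing coverage results bypass the resulting posterior, and instead transform samples from an unrestricted one. We analyze the order-restricted posterior itself, in every dimension, at points where the true function has a positive gradient. When $J$ is proportional to $n^{1/(d+2)}$, differentiability at the point suffices for a weak limit of the posterior, and for credible intervals of length of order $n^{-1/(d+2)}$ whose asymptotic coverage is at least their credibility. On finer grids the order restriction acts as a smoothing prior, and the intervals become shorter. Their length is of exact order $(nJ)^{-1/4}$ for $d=1$, $J^{-1}\sqrt{\log (J^4/n)}$ for $d=2$, and $J^{-1}$ for $d\ge3$. They remain valid up to a threshold for $J$, which we determine sharply for each H\"older index between $1$ and $2$. On these finer grids, the coverage tends to one below the threshold if $d\ge 2$, and it can tend to zero above the threshold in every dimension. In particular, at such points the ordinary Bayesian interval needs no recalibration to be valid, and can be shorter by a power of $n$ than the immersion posterior interval.
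\end{abstract}

\section{Introduction}

Monotonicity of a regression function is often known when little else is. For a single predictor, the least squares estimator under this restriction converges at the cube-root rate to a non-Gaussian limit \cite{brunk}. For several predictors, its global risk was studied in \cite{cgs,hwcs}. Pointwise inference has relied on block max-min estimators. Han and Zhang \cite{hz} found their limit distribution, with the rate $n^{-1/(d+2)}$ at a point of positive gradient, and Deng {\em et al.} \cite{dhz} derived confidence intervals from a pivotal version of that limit.

A Bayesian would normally express monotonicity through the prior. Gelfand {\em et al.} \cite{gsl} showed that a standard prior truncated to an order cone leads to a simple Gibbs sampler. Other priors on monotone functions were proposed in \cite{nd,sa}, and global contraction rates for some constrained priors were obtained in \cite{salomond,km}. Truncation is known to have side effects. Zhou {\em et al.} \cite{zhou} showed that truncated Gaussian priors of growing dimension can push mass away from the boundary of the cone, and observed poor coverage in simulations.

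The coverage theory for isotonic regression has followed another route. Building on the idea of projecting posterior samples \cite{ld}, Chakraborty and Ghosal \cite{cg} obtained the limiting coverage of projection-posterior intervals for $d=1$. The work closest to ours is that of Wang and Ghosal \cite{wg}, who treated every $d$. They pointed out that a step function with ordered heights is the natural prior, but set it aside because its posterior is difficult to analyze. They instead mapped unrestricted posterior samples to monotone functions by a block max-min operation. The resulting immersion posterior gives intervals of length $n^{-1/(d+2)}$ at points of positive gradient, and numerical evaluation of its limit indicated mild overcoverage. This leaves open whether Bayes' rule itself, applied to the order-restricted prior, gives intervals with frequentist coverage.

In this paper, we answer that question in every dimension at points of positive gradient, for a random design and errors that need not be Gaussian. We determine the order of the posterior spread, bound the bias created by the truncation, and show that this bound is attained. If the bias is negligible compared with the spread, the asymptotic coverage is at least the credibility. The grid plays a quite different role from its role in the immersion posterior. Refining it beyond $n^{1/(d+2)}$ cells per axis adds parameters, and yet makes the posterior more concentrated. The intervals become shorter while keeping their coverage, until a threshold is crossed and the coverage can collapse. This resembles the transition from undersmoothing to oversmoothing for Gaussian priors \cite{cox,kvz}, although the only dependence among the heights in our prior comes from their ordering.

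Section~\ref{sec:idea} explains the mechanism and the origin of the techniques. The model and the prior are specified in Section~\ref{sec:model}, and the results are stated in Section~\ref{sec:results}. The main proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app:A} proves three lemmas used there, and Appendix~\ref{app:B} collects supporting results.

\section{Order-Restricted Posterior}\label{sec:idea}

An unrestricted posterior can be made to respect a constraint by mapping it into the constraint set, or by conditioning it on that set. The second operation gives the ordinary posterior for the truncated prior. In our problem it conditions a product of about $J^d$ normal distributions on about $dJ^d$ inequalities, which couple all the heights. There is no max-min formula for a posterior draw.

We regard the posterior as a random surface. The likelihood pulls each height toward the mean response in its cell. Neighboring heights repel each other, because nearly equal heights leave little volume in the cone. We show that this repulsion is comparable to a quadratic penalty on differences between neighbors. Consequently the posterior variance is of the order of the Green function of a killed random walk, which explains the distinction between $d=1$, $d=2$ and $d\ge3$.

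Such comparisons go back to Brascamp {\em et al.} \cite{bll} for uniformly convex interactions. Magazinov and Peled \cite{mp} treated convex interactions whose second derivative is positive almost everywhere, using percolation of the edges where it is not small. For uniform Lipschitz surfaces on the triangular lattice, a Gaussian scaling limit is given in the recent preprint \cite{oai}. These results do not apply here: our interaction is a one-sided hard constraint, and the data act as a random field.

Our upper bound on the variance combines a percolation argument in the spirit of \cite{mp} with the method of Helffer and Sj\"ostrand \cite{hs}. As in the work of Klartag \cite{klartag} on convex bodies, a Neumann boundary condition substitutes for the missing convexity. Our lower bound uses perturbations that keep nearly violated constraints fixed, an idea of Richthammer \cite{richthammer} that was adapted to surfaces in \cite{milos}. The same perturbations control the bias. The coverage inequality rests on the Lipschitz property of the probit of a posterior probability, which is known for unrestricted Gaussian measures \cite{bl,salman}.

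\section{Notation, Model, Prior, and Posterior Distribution}\label{sec:model}

\subsection{Notation}
For $x\in\RR^d$, we write $|x|$ for the maximum norm and $|x|_1$ for the $\ell_1$-norm. The Euclidean norm of a vector and the Frobenius norm of a matrix are denoted by $\|\cdot\|$. The coordinatewise order is $\preceq$, the unit vectors are $u_1,\ldots,u_d$, and $\one$ is a vector of ones. We write $\nu(\Psi)$ for an integral, $\Ind$ for an indicator and $\Phi$ for the standard normal distribution function. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants, and $a_n\ll b_n$ means $a_n=o(b_n)$. Positive constants $c,C$ may change from line to line.

\subsection{Model}
The data $\DD$ consist of $n$ independent copies of $(X,Y)$, where $Y=f_0(X)+\varepsilon$ and $X\in[0,1]^d$. Their law is $\Pz$. The point of interest is $x_0\in(0,1)^d$.

\begin{assumption}\label{as:f}
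The function $f_0$ is coordinatewise nondecreasing on $[0,1]^d$ and differentiable at $x_0$. Its gradient $a$ at $x_0$ satisfies $a_*:=\min_k a_k>0$.
\end{assumption}

No continuity is required at other points. We measure the departure from linearity by
\[
\rho(x)=f_0(x)-f_0(x_0)-\ip{a}{x-x_0},\qquad \mu(t)=\sup_{|x-x_0|\le t}|\rho(x)|,
\]
so that $\mu(t)=o(t)$ as $t\to0$.

\begin{assumption}\label{as:data}
The predictor has a bounded density $q$, which is positive and Lipschitz near $x_0$. The error is independent of $X$, has mean zero and variance $\sigma_0^2>0$, and $e^{c|\varepsilon|}$ is integrable for some $c>0$.
\end{assumption}

\subsection{Prior}
For $j\in\ZZ^d$, let $x_j=x_0+j/J$ and $I_j=(x_j+J^{-1}[-\frac12,\frac12)^d)\cap[0,1]^d$, and retain the nonempty cells. Thus $x_0$ is the center of a cell. Let $f$ equal $\theta_j$ on $I_j$. The prior is the law of independent variables $\theta_j\sim\mathrm{N}(\zeta_j,\sigma^2\lambda_j^2)$ conditioned on the cone
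\[
\Theta=\{\theta:\theta_i\le\theta_j\text{ whenever }i\preceq j\}.
\]
The numbers $|\zeta_j|$ and $\lambda_j^{-2}$ are bounded uniformly in $j$ and $n$. Apart from the placement of the grid, this is the prior of \cite{wg} conditioned on monotonicity.

\subsection{Posterior distribution}
We use a Gaussian working likelihood with variance $\sigma^2$ and plug in an estimator $\hat\sigma$. Let $N_j$ be the number of observations in $I_j$, and $\bar Y_j$ their mean response. The posterior $\Pi(\cdot|\DD)$ has density proportional to
\begin{equation}\label{post}
\exp\Big\{-\sum_j\frac{p_j(\theta_j-\tilde\theta_j)^2}{2\hat\sigma^2}\Big\}\Ind\{\theta\in\Theta\},\qquad
p_j=N_j+\lambda_j^{-2},\quad \tilde\theta_j=\frac{N_j\bar Y_j+\lambda_j^{-2}\zeta_j}{p_j}.
\end{equation}
Define
\[
\ell_n=\sigma_0\Big(\frac{J^d}{nq(x_0)}\Big)^{1/2},\qquad \tau_n=J\ell_n .
\]
The first quantity is the standard error of the central cell mean. The second compares it with the increase of $f_0$ across one cell.

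\begin{assumption}\label{as:J}
For some $c>0$, we have $cn^{1/(d+2)}\le J\le n^{(1-c)/d}$. Further, $\hat\sigma-\sigma_0=O_{\Pz}(\ell_n)$.
\end{assumption}

Hence $\tau_n\ge\tau_0$ for a constant $\tau_0>0$, and $J^{-1}\lesssim\ell_n\lesssim n^{-c/2}$. The mean squared residual from the cell means is a valid choice of $\hat\sigma^2$. Indeed, telescoping along diagonals shows that the oscillations of $f_0$ on the cells sum to $O(J^{d-1})$, so its error is $O_{\Pz}(n^{-1/2}+J^d/n+J^{-1})$.

\section{Coverage of Credible Intervals}\label{sec:results}

Let $V(\tau)$ equal $\tau$ if $d=1$, $\log(2+\tau)$ if $d=2$, and $1$ if $d\ge3$. The spread and the bias of the posterior will be governed respectively by
\[
s_n=\frac{\sqrt{V(\tau_n)}}{J},\qquad B_n=\ell_n^2\Big(\log n+\int_{\ell_n}^1\frac{\mu(t)}{t^3}\,dt\Big).
\]

We approximate the posterior by a periodic model. Let $\tau\ge\tau_0$, let $L\ge8\lceil\tau\rceil$ be even, and put $\TT=(\ZZ/L\ZZ)^d$, represented by a cube around the origin. For $h\in\RR^{\TT}$ and an edge $e=(j,j+u_k)$, define
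\[
\nabla_eh=h_{j+u_k}-h_j,\qquad g_e=a_k+\nabla_eh,\qquad\Omega=\{h:g_e>0\text{ for all }e\}.
\]
We call $g_e$ the \emph{gap} of $e$. It is the increment of $\ip aj+h_j$ along $e$. Let $(\xi_j)_{j\in\ZZ^d}$ be independent standard normal variables. For a deterministic $b\in\RR^\TT$, put $y=b+\tau\xi$, and let $\nu_b$ be the law $\mathrm N(y,\tau^2I)$ conditioned on $\Omega$. Denote its mean by $m$, its covariance matrix by $\Sigma$, and the distribution function of $h_0$ under it by $F_b$. These all depend on $\xi$. The symbols $\PP$ and $\EE$ refer to the joint law of $(\xi,h)$. We call $b$ \emph{admissible} if $|\nabla_eb|\le a_*/2$ for all $e$. Finally, let
\[
\hat F_n(t)=\Pi\big(J(f(x_0)-f_0(x_0))\le t\,\big|\,\DD\big).
\]

\begin{theorem}\label{thm:post}
Let Assumptions \ref{as:f}--\ref{as:J} hold.
\begin{enumerate}
\item[\rm(i)] For every $M_n\to\infty$, $\Pi(|f(x_0)-f_0(x_0)|>M_n(s_n+B_n)\,|\,\DD)\to0$ in $\Pz$-probability.
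\item[\rm(ii)] If $B_n\ll s_n$, the data can be coupled with the periodic model having $\tau=\tau_n$, $b=0$ and some $L\asymp J$, so that $\sup_t|\hat F_n(t)-F_0(t)|\to0$ in probability.
\item[\rm(iii)] For fixed $a$ and $\tau$, as $L\to\infty$, $F_0$ converges uniformly, in probability, to a random distribution function $F_{a,\tau}$. If $\tau_n\to\tau<\infty$, then $\hat F_n(t)$ converges in distribution to $F_{a,\tau}(t)$ for every $t$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:crit}
Since $\mu(t)=o(t)$, we always have $B_n\ll\ell_n$. If $J\asymp n^{1/(d+2)}$, then $s_n\asymp\ell_n\asymp n^{-1/(d+2)}$. For these grids, the condition $B_n\ll s_n$ therefore holds with no smoothness beyond Assumption~\ref{as:f}.
\end{remark}

The next result gives the properties of the periodic model that determine the coverage.

\begin{proposition}\label{prop}
The following hold uniformly in $\tau\ge\tau_0$, in $L$, and in admissible $b$.
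\begin{enumerate}
\item[\rm(i)] $\EE(h_0-\EE h_0)^2\lesssim V(\tau)$.
\item[\rm(ii)] $V(\tau)/\Sigma_{00}$ is bounded in probability.
\item[\rm(iii)] If $b=0$ and $d\ge2$, then $\EE m_0^2=o(V(\tau))$ as $\tau\to\infty$.
\item[\rm(iv)] $\PP(F_0(0)<u)=\PP(F_0(0)>1-u)\le u$ for $0<u\le1/2$.
\end{enumerate}
\end{proposition}

For $0<\gamma<1$, let $\mathcal I_{n,\gamma}$ be the interval between the $\gamma/2$ and $1-\gamma/2$ posterior quantiles of $f(x_0)$. Our main conclusion is the following.

\begin{theorem}\label{thm:cov}
Let Assumptions \ref{as:f}--\ref{as:J} hold, and suppose that $B_n\ll s_n$.
\begin{enumerate}
\item[\rm(i)] The ratio of the length of $\mathcal I_{n,\gamma}$ to $s_n$ is bounded away from $0$ and $\infty$ in $\Pz$-probability.
\item[\rm(ii)] $\liminf_n\Pz(f_0(x_0)\in\mathcal I_{n,\gamma})\ge1-\gamma$.
\item[\rm(iii)] If $d\ge2$, $J\gg n^{1/(d+2)}$ and $\gamma\le1/2$, then $\Pz(f_0(x_0)\in\mathcal I_{n,\gamma})\to1$.
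\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound on the length follows from Theorem~\ref{thm:post}(i). By Lemma~\ref{B:lc}, $F_0$ has Lipschitz constant at most $\Sigma_{00}^{-1/2}$. Hence Theorem~\ref{thm:post}(ii) shows that the length is at least $(1-\gamma-o_P(1))\Sigma_{00}^{1/2}/J$, and Proposition~\ref{prop}(ii) gives the lower bound.

The interval covers $f_0(x_0)$ exactly when $\gamma/2\le\hat F_n(0)\le1-\gamma/2$. As $\hat F_n(0)=F_0(0)+o_P(1)$, part (ii) follows from Proposition~\ref{prop}(iv) on letting $u\downarrow\gamma/2$.

In part (iii), $\tau_n\to\infty$, so $|F_0(0)-F_0(m_0)|\le|m_0|\Sigma_{00}^{-1/2}\to0$ in probability by Proposition~\ref{prop}(ii) and (iii). Lemma~\ref{B:lc} gives $F_0(m_0)\in[1/e,1-1/e]$, and $\gamma/2<1/e$.
\end{proof}

The bias term cannot be removed. It appears whenever $f_0$ bends away from its tangent plane in the following sense.

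\begin{theorem}\label{thm:fail}
Let Assumptions \ref{as:f}--\ref{as:J} hold. Suppose that $\rho(x)\ge c_0|x-x_0|^\beta$ near $x_0$, where $c_0>0$ and $1<\beta<2$. If $\ell_n^\beta\gg s_n$, then for some $c>0$,
\[
\Pi\big(f(x_0)\le f_0(x_0)+c\ell_n^\beta\,\big|\,\DD\big)\to0\quad\text{in $\Pz$-probability}.
\]
In particular, $\Pz(f_0(x_0)\in\mathcal I_{n,\gamma})\to0$ for every $\gamma$.
\end{theorem}

If $\mu(t)\lesssim t^\beta$ with $1<\beta<2$, then $B_n\lesssim\ell_n^\beta$. Solving $\ell_n^\beta\asymp s_n$ for $J$ gives the threshold $J_n^*$ in Table~\ref{tab}, and hence the following dichotomy.

\begin{corollary}\label{cor}
Let $1<\beta<2$, and let Assumptions \ref{as:f}--\ref{as:J} hold. If $J\ll J_n^*$, the conclusions of Theorem~\ref{thm:cov} hold for every $f_0$ with $\mu(t)\lesssim t^\beta$. If $J\gg J_n^*$, the coverage tends to zero for the member $f_0(x)=\ip ax+c_0\|x-x_0\|^\beta$ of this class, which is monotone for small $c_0>0$.
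\end{corollary}

\begin{table}[ht]
\centering
\caption{Posterior spread, and the coverage threshold for H\"older index $1<\beta<2$.}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & order of $s_n$ & threshold $J_n^*$ & order of $s_n$ at $J_n^*$\\
\hline
$d=1$ & $(nJ)^{-1/4}$ & $n^{(2\beta-1)/(2\beta+1)}$ & $n^{-\beta/(2\beta+1)}$\\
$d=2$ & $J^{-1}\sqrt{\log(2+J^4/n)}$ & $(n^\beta\log n)^{1/(2\beta+2)}$ & $(n^{-1}\log n)^{\beta/(2\beta+2)}$\\
$d\ge3$ & $J^{-1}$ & $n^{\beta/(d\beta+2)}$ & $n^{-\beta/(d\beta+2)}$\\
\hline
\end{tabular}
\end{table}

\begin{remark}[Comparison with earlier intervals]
Every entry in the last column is smaller by a power of $n$ than the length $n^{-1/(d+2)}$ of the intervals in \cite{dhz,wg}. It is the usual H\"older minimax rate for $d=1$, and is within a logarithmic factor of that rate for $d=2$. There is no conflict with the local minimax bound of \cite{hz}, because our statements concern a fixed $f_0$ and the polynomial gain uses $\beta>1$. If $f_0$ is twice differentiable at $x_0$, then $B_n\asymp\ell_n^2\log n$. In that case, for $d\ge2$, Theorem~\ref{thm:cov} applies whenever $J\ll(n/\log n)^{1/(d+1)}$.
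\end{remark}

\begin{remark}[Scope]
Unlike \cite{wg}, we do not treat points where a partial derivative vanishes. Nor do we consider a data-driven $J$. The grid is centered at $x_0$ because, when $V(\tau_n)$ stays bounded, the length of the interval is comparable to the variation of $f_0$ within a cell.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop}}

In the periodic model, $b$ is always admissible, $\nu=\nu_b$, and constants depend only on $d$, $a$ and $\tau_0$. Write $\bar m(b)=\EE h$. Differentiation gives
\[
\partial m/\partial y=S:=\tau^{-2}\Sigma .
\]
The entries of $S$ are nonnegative by Lemma~\ref{B:comp}. Its rows sum to one, because adding a constant to $y$ adds that constant to $h$. Thus $S$ is symmetric and stochastic, and $0\le S\le I$ as a quadratic form. Translations of $\TT$ and the reflection $h\mapsto(-h_{-j})_j$ preserve $\Omega$. In particular, $\bar m(0)=0$.

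The next three lemmas are proved in Appendix~\ref{app:A}. Let $\pi_e$ be the density of $g_e$ at $0+$ under $\nu$, and put $G=(\tau^{-2}I+\nabla\trans\nabla)^{-1}$.

\begin{lemma}\label{L:basic}
For all edges $e$, sites $j$, edge sets $\mathcal F$, positive integers $k$, and $t,\epsilon>0$,
\begin{enumerate}
\item[\rm(a)] $\EE g_e^k\le C_k$ and $\EE\pi_e\le C$;
\item[\rm(b)] $\PP(|h_j-b_j|>t\tau)\le Ce^{-ct^2}$;
\item[\rm(c)] $\PP(g_e\le\epsilon\text{ for all }e\in\mathcal F)\le(C\epsilon)^{c\#\mathcal F}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:soft}
For every deterministic $\phi\in\RR^\TT$, $\EE\ip{\phi}{(I-S)\phi}\lesssim\tau^2\|\nabla\phi\|^2$. Moreover, $G_{00}/\Sigma_{00}$ is bounded in probability, uniformly in $\tau$, $L$ and $b$.
\end{lemma}

\begin{lemma}\label{L:stiff}
There are functions $r_e\ge0$ of $\xi$, with $\EE r_e^2\le C$, such that for all vectors $v$ indexed by sites and $w$ indexed by edges,
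\[
\ip{v}{\Sigma v}\lesssim\tau^2\|v-\nabla\trans w\|^2+\sum_er_ew_e^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
Diagonalizing $G$ by Fourier series and using $L\ge\tau$, we get
\[
(G^k)_{00}\asymp\int_{[-1,1]^d}(\tau^{-2}+\|z\|^2)^{-k}dz,\qquad k=1,2.
\]
Hence $G_{00}\asymp V(\tau)$, which with Lemma~\ref{L:soft} proves (ii). Also, $\tau^{-2}(G^2)_{00}$ is $O(1)$ for $d=2$ and $O(\tau^{-1})$ for $d\ge3$.

Take $w=\nabla Gv$ in Lemma~\ref{L:stiff}, so that $v-\nabla\trans w=\tau^{-2}Gv$. As quadratic forms,
\[
\Sigma\lesssim\tau^{-2}G^2+W,\qquad W=G\nabla\trans\mathrm{diag}(r_e)\nabla G .
\]
Thus $\EE\Sigma_{00}\lesssim G_{00}$. The Gaussian Poincar\'e inequality gives $\Var m_0\le\tau^{-2}\EE(\Sigma^2)_{00}\le\EE\Sigma_{00}$, and (i) follows. Next,
\[
\EE\|W\|^2=\sum_{e,e'}\EE(r_er_{e'})(\nabla G^2\nabla\trans)_{ee'}^2\lesssim\|\nabla G^2\nabla\trans\|^2\le\|G\|^2 .
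\]
The Frobenius norm is monotone on positive semidefinite matrices, so $\EE\|\Sigma\|^2\lesssim\|G\|^2$. For $b=0$, translation invariance turns this into $\EE(\Sigma^2)_{00}\lesssim(G^2)_{00}$, which proves (iii).

By reflection, $F_0(0)$ and $1-F_0(0)$ have the same law. Thus $\Phi^{-1}(F_0(0))$ has median zero. It is a $1$-Lipschitz function of $\xi$ by Lemma~\ref{B:probit}, and (iv) follows from Lemma~\ref{B:lc}(d).
\end{proof}

\subsection{Proof of Theorem \ref{thm:post}}

We enclose the posterior between two periodic models whose vectors $b$ lie above and below the rescaled remainder $\rho$. The first lemma constructs a vector $b$ that is large far from the origin but has little effect there.

\begin{lemma}\label{L:barrier}
Let $R_k=2^k\lceil\tau\rceil$, $L\ge8R_K$, and $0\le M_k\le a_*R_k/4$ for $0\le k\le K$. There is an admissible $b\ge0$ such that $b_j\ge M_k$ whenever $|j|\ge3R_k$, and
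\[
\bar m_0(b)\lesssim\tau^2\sum_{k=0}^KM_kR_k^{-2}.
\]
\end{lemma}

\begin{proof}
We choose nested cubes $Q_K\supset\cdots\supset Q_0$, with $R_k$ sites per side, starting from an arbitrary $Q_K$. Given $Q_k$, let $\phi_k$ be the function of $\dist(\cdot,Q_k)$ that is $0$ up to $R_k$, is $1$ from $2R_k$ on, and is linear in between. Put $b^k=\sum_{l\ge k}M_l\phi_l$ and $b^{K+1}=0$.

If $z\in Q_k$ and $l\ge k$, then $\phi_l$ varies only at distances between $R_l$ and $3R_l$ from $z$. So at most two of these functions vary on any edge, and $b^{k+1}+tM_k\phi_k$ is admissible for $0\le t\le1$. Let $\chi=(1-\dist(\cdot,Q_k)/R_k)_+$. For each of these vectors, Lemma~\ref{L:soft} gives
\[
\EE\sum_{j\in Q_k}(S\phi_k)_j\le\EE\sum_{i,j}S_{ij}(\chi_i-\chi_j)^2=2\EE\ip{\chi}{(I-S)\chi}\lesssim\tau^2R_k^{d-2}.
\]
Integrating in $t$, we see that the average of $\bar m(b^k)$ over $Q_k$ exceeds that of $\bar m(b^{k+1})$ by at most $C\tau^2M_kR_k^{-2}$.

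Now let $Q_{k-1}$ be the one among the $2^d$ subcubes of $Q_k$ on which the average of $\bar m(b^k)$ is smallest. At the last step we obtain a site $z\in Q_0$ with $\bar m_z(b^0)\le C\tau^2\sum_kM_kR_k^{-2}$. The vector $b_j=b^0_{z+j}$ has the required properties, by translation invariance.
\end{proof}

From now on $\tau=\tau_n$, and $\delta_0>0$ is a sufficiently small constant.

\begin{lemma}\label{L:cons}
For each $0<\eta<\delta_0$, the posterior probability that
\[
f_0(x_j-\eta\one)-\eta\le\theta_j\le f_0(x_j+\eta\one)+\eta\quad\text{for all }|j|\le\delta_0J
\]
tends to one in $\Pz$-probability.
\end{lemma}

\begin{proof}
Let $\theta^*_j$ be the value of $f_0$ at the point of $[0,1]^d$ nearest to $x_j$, so that $\theta^*\in\Theta$. Let $N\asymp J^d$ be the number of cells, and write \eqref{post} as $e^{-U}\Ind_\Theta$. By convexity of $\Theta$, the function $t^N\int_\Theta e^{-U(\theta^*+t(\theta-\theta^*))}d\theta$ on $(0,1]$ is largest at $t=1$. Differentiating there shows that the posterior mean of $\sum_jp_j(\theta_j-\tilde\theta_j)(\theta_j-\theta_j^*)$ is at most $N\hat\sigma^2$. Therefore
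\[
\sum_jp_j\Pi\big((\theta_j-\theta_j^*)^2|\DD\big)\le\sum_jp_j(\tilde\theta_j-\theta_j^*)^2+2N\hat\sigma^2=O_{\Pz}(J^d+n/J)=o_{\Pz}(n).
\]
Here the errors and the prior contribute $J^d$, and the oscillations of $f_0$ contribute $n/J$.

With probability tending to one, $p_j\asymp n/J^d$ for all $|j|\le2\delta_0J$. If a monotone $\theta$ violates the assertion, then $|\theta_i-\theta_i^*|>\eta$ on at least $(\eta J)^d$ of these cells. Markov's inequality completes the proof.
\end{proof}

Under the posterior, put $h_j=J(\theta_j-f_0(x_0))-\ip aj$. Up to a null set, the order restriction says that all gaps are positive, and $\hat F_n$ is the distribution function of $h_0$. For large constants $C_0$ and $C_1$, chosen in this order, let
\[
T=C_0\tau\sqrt{\log n}=o(J),\qquad\alpha_j=|j|/J+\ell_n\sqrt{\log n},\qquad E_j=C_1J\alpha_j^2 .
\]

\begin{lemma}\label{L:comp}
Let $R\le\delta_0J$ be a positive integer and $2R+2\le L\lesssim J$. There is a coupling of $\xi$ with the data for which the following holds. Suppose that an admissible $b$ and a number $H$, both deterministic, satisfy
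\[
b_j\ge J\sup_{I_j}\rho+E_j\ \ (|j|<R),\qquad b_j\ge H+T\ \ (|j|=R),
\]
and that $\Pi(\max_{|j|=R}h_j\le H|\DD)\to1$ in probability. Then $\hat F_n\ge F_b-o_P(1)$ uniformly. If instead
\[
b_j\le J\inf_{I_j}\rho-E_j\ \ (|j|<R),\qquad b_j\le H-T\ \ (|j|=R),
\]
and $\Pi(\min_{|j|=R}h_j\ge H|\DD)\to1$ in probability, then $\hat F_n\le F_b+o_P(1)$ uniformly.
\end{lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. In terms of $h$, the $j$th factor of \eqref{post} is $\exp\{-(1+\epsilon_j)(h_j-\tilde y_j)^2/(2\tau^2)\}$, where
\[
1+\epsilon_j=\ell_n^2p_j/\hat\sigma^2,\qquad\tilde y_j=J(\tilde\theta_j-f_0(x_0))-\ip aj .
\]
Conditionally on the design, apply the coupling of \cite{kmt} independently in each cell. It gives independent standard normal $\xi_j$ such that the sum of the errors in $I_j$ is $\sigma_0N_j^{1/2}\xi_j+O(\log n)$, except with probability $O(n^{-2})$. Let $\bar X_j$ and $\bar\varepsilon_j$ denote cell means. By the Bernstein and Hoeffding inequalities, the Lipschitz property of $q$, and $J^{-1}\lesssim\ell_n$, the following hold for all $|j|\le R$ with probability tending to one:
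\begin{gather*}
|\ell_n^2N_j/\sigma_0^2-1|+|\epsilon_j|\lesssim\alpha_j,\qquad|\epsilon_j|\le1/4,\qquad\tau|\xi_j|\le T,\\
|\bar X_j-x_j|+|\bar\varepsilon_j-\ell_n\xi_j|+|\tilde\theta_j-\bar Y_j|\lesssim\alpha_j^2 .
\end{gather*}
Thus $\eta_j:=\tilde y_j-\tau\xi_j\le J\sup_{I_j}\rho+CJ\alpha_j^2$ and $T|\epsilon_j|\lesssim J\alpha_j^2$. For large $C_1$, we get $b_j\ge\eta_j+3T|\epsilon_j|$ when $|j|<R$. For such $j$ and all real $t$,
\begin{equation}\label{force}
(1+\epsilon_j)(\tilde y_j-t)-(y_j-t)=(1+\epsilon_j)(\eta_j-b_j)+\epsilon_j(\tau\xi_j+b_j-t)\le\tfrac14(|t-b_j|-T)_+ .
\end{equation}

Let $\nu'$ be the probability measure proportional to $e^\Gamma\nu_b$, where
\[
\Gamma(h)=\frac1{4\tau^2}\sum_j\int_{b_j}^{h_j}(|t-b_j|-T)_+\,dt .
\]
Condition both the posterior and $\nu'$ on the heights outside $\{|j|<R\}$. By \eqref{force} and Lemma~\ref{B:comp}, the first conditional law is stochastically smaller whenever its boundary values are at most $H$ and those of the second are at least $H$. Hence
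\[
1-\hat F_n(t)\le\nu'(h_0>t)+\Pi\big(\max_{|j|=R}h_j>H\,\big|\,\DD\big)+\nu'\big(\min_{|j|=R}h_j<H\big).
\]

Let $\tau Z$ be the Euclidean distance from $h$ to the box $\{\max_j|h_j-b_j|\le T\}$. Then $|\Gamma|\le Z^2/8$, and $\nu_b(Z>0)\to0$ in probability by Lemma~\ref{L:basic}(b). Once $\nu_b(Z>0)\le1/2$, Lemma~\ref{B:lc}(c) and (d) give $\nu_b(Z>t)\le e^{-t^2/2}$. It follows that $\nu_b(|e^\Gamma-1|)\to0$, so the total variation distance between $\nu'$ and $\nu_b$ tends to zero in probability. As $Z=0$ implies $\min_{|j|=R}h_j\ge H$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
Let $\omega(r)=J\mu(2r/J)+2C_1r^2/J$. Fix a small $\delta\le\delta_0$ such that $\omega(r)\le a_*r/48$ for $r\le\delta J$. Let $K$ be the largest integer with $R:=3R_K\le\delta J$, and put $L=8R_K$. Apply Lemma~\ref{L:barrier} with $M_k=\omega(6R_k)$ for $k<K$ and $M_K=a_*R_K/4$, and define
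\[
b_j^+=b_j+\omega(3R_0)+2C_1J\ell_n^2\log n,\qquad b^-_j=-b^+_{-j}.
\]
Then $b_j^+\ge J\sup_{I_j}|\rho|+E_j$ for $|j|<R$. Since $\tau^2=J^2\ell_n^2$, $K\lesssim\log n$ and $R_K\asymp J$, comparing the dyadic sum with an integral gives
\begin{equation}\label{bias}
0\le\bar m_0(b^+)=-\bar m_0(b^-)\lesssim JB_n .
\end{equation}

Take $H=M_K/2=a_*R/24$. For $|j|=R$ and large $n$ we have $b_j^+\ge H+T$. By Lemma~\ref{L:cons} with small $\eta$, the event $\max_{|j|=R}|h_j|\le\omega(R)+C\eta J\le H$ has posterior probability tending to one. Lemma~\ref{L:comp}, applied with $H$ and $-H$, yields
\begin{equation}\label{sandwich}
F_{b^+}-o_P(1)\le\hat F_n\le F_{b^-}+o_P(1)\quad\text{uniformly}.
\end{equation}
Together with \eqref{bias} and Proposition~\ref{prop}(i), this proves (i).

By Lemma~\ref{B:comp}, we also have $F_{b^+}\le F_0\le F_{b^-}$. Since $F_0$ is $\Sigma_{00}^{-1/2}$-Lipschitz, with $\Sigma$ taken at $b=0$, and $F_{b^\pm}$ are nondecreasing,
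\[
\sup_t|F_{b^\pm}(t)-F_0(t)|^2\le2\Sigma_{00}^{-1/2}\int(F_{b^-}-F_{b^+})\,dt .
\]
The integral has expectation $2\bar m_0(b^+)$. By \eqref{bias} and Proposition~\ref{prop}(ii), the right side is $O_P(B_n/s_n)$. With \eqref{sandwich}, this proves (ii).

For (iii), let $\tau$ range over a compact set and consider two tori with sides $L\le L'$. On the smaller one, apply Lemma~\ref{L:barrier} with the largest possible $K$, with $M_K=a_*R_K/4$, and with all other $M_k=0$. This gives $b^+\ge0$ with $\bar m_0(b^+)\lesssim1/L$, and its reflection $b^-$. On $\{|j|=3R_K\}$, Lemma~\ref{L:basic}(b) shows that the levels $\pm M_K/2$ separate the heights under $\nu_{b^\pm}$ from those under $\nu_0$ on the larger torus, with probability tending to one as $L\to\infty$. By Lemma~\ref{B:comp}, \eqref{sandwich} then holds with the function $F_0$ of the larger torus in place of $\hat F_n$. The argument for (ii) shows that the functions $F_0$ form a Cauchy sequence in probability for the supremum norm, uniformly in $\tau$. For fixed $L$, they are continuous in $\tau$. Part (iii) now follows from (ii) and Remark~\ref{rem:crit}.
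\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}

As $\ell_n\gg\ell_n^\beta\gg s_n\gtrsim1/J$, we have $\tau\to\infty$. For small constants $c_1,c_2>0$, put $r=\lceil c_1\tau\rceil$ and $A=c_2J(r/J)^\beta$. Let $L\in[3J,4J]$ be a multiple of $6r$, and define
\[
\chi_j=(A/r)\dist(j_1,[0,3r]+6r\ZZ).
\]
Then $0\le\chi\le3A/2$, its average $\bar\chi$ is at least $A/3$, and $t\chi$ is admissible for $0\le t\le1$ and large $n$, because $A/r\to0$.

Summation in the first coordinate gives $\chi-\bar\chi=\nabla\trans w$ with $|w_e|\lesssim rA$. By $S^2\le S$ and Lemma~\ref{L:stiff}, for each $b=t\chi$,
\[
\EE\|S\chi-\bar\chi\|^2\le\tau^{-2}\EE\ip{\chi-\bar\chi}{\Sigma(\chi-\bar\chi)}\le Cc_1^2A^2L^d .
\]
Integrating in $t$ gives the same bound for $\|\bar m(\chi)-\bar\chi\|^2$. At least a sixth of the sites $z$ have $z_1\in[r,2r]+6r\ZZ$. So, for small $c_1$, one of them satisfies $\bar m_z(\chi)\ge A/4$. Put $b_j=\chi_{z+j}-A/8$. Then $\bar m_0(b)\ge A/8$, and $b_j=-A/8$ for $|j|\le r$.

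We verify the second set of hypotheses of Lemma~\ref{L:comp}, with $R=\lfloor\delta J\rfloor$ and $\delta$ small. Note that $\ell_n^2\log n\ll\ell_n^\beta$. For $|j|\le r$, we have $\rho\ge0$ on $I_j$ and $E_j=o(A)$. For $r<|j|<R$, we have $J\inf_{I_j}\rho\ge c_0J(|j|/(2J))^\beta$. Half of this bound exceeds $E_j$ when $\delta$ is small and $n$ is large, and the other half exceeds $3A/2$ when $c_2$ is small. The boundary hypotheses hold with $H=c_0J\delta^\beta/2$, by Lemma~\ref{L:cons} and $A+T=o(J)$.

Hence $\hat F_n(A/16)\le F_b(A/16)+o_P(1)$. By Proposition~\ref{prop}(i) and $A\asymp J\ell_n^\beta$,
\[
\EE F_b(A/16)\lesssim V(\tau)/A^2\asymp(s_n/\ell_n^\beta)^2\to0 .
\]
This proves the theorem. \qed

\appendix
\section{Appendix: Proofs of Lemmas \ref{L:basic}--\ref{L:stiff}}\label{app:A}

Below, $D$ denotes differentiation with respect to the height vector $h$, while $\nabla$ continues to denote differences along edges.

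\begin{proof}[Proof of Lemma \ref{L:basic}]
(a) Since $S$ is stochastic, $b\mapsto\bar m(b)$ does not increase distances in the maximum norm. It also commutes with translations of $\TT$. Comparing $b$ with its translate by $u_k$ gives $|\nabla_e\bar m(b)|\le a_*/2$. Hence $\EE g_e\asymp1$.

Let $\bar g_e=\nu(g_e)$. Its derivative in $\xi$ along a unit vector $u$ is $\Cov_\nu(g_e,\ip uh)/\tau$. This is at most $\bar g_e$ in absolute value, because $\Sigma\le\tau^2I$ and $\Var_\nu g_e\le\bar g_e^2$ by Lemma~\ref{B:lc}(a). Thus $\log\bar g_e$ is $1$-Lipschitz. By Lemma~\ref{B:lc}(d), its mean is within $1/2$ of $\log\EE g_e$, and $\EE\bar g_e^k\le C_k$ for every real $k$. Lemma~\ref{B:lc}(a) gives $\nu(g_e^k)\le k!\,\bar g_e^k$ for positive integers $k$, and $\pi_e\le1/\bar g_e$. This proves (a).

(b) The divergence theorem on $\Omega$ gives $m-y=\tau^2\nabla\trans\pi$. Take expectations and sum over a cube of side $\lceil\tau\rceil$ containing $j$. Only edges crossing its boundary contribute, so the average of $\bar m(b)-b$ over the cube is $O(\tau)$. The increments of $\bar m(b)-b$ are bounded, whence $|\bar m_j(b)-b_j|\lesssim\tau$. Further, $m_j$ is a $\tau$-Lipschitz function of $\xi$. By Lemma~\ref{B:lc}(c) and (d), both $m_j-\bar m_j(b)$ and $h_j-m_j$ are sub-Gaussian with scale $\tau$.

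(c) Let $U$ be the set of endpoints of edges in $\mathcal F$ with an even coordinate sum, so that $k:=\#U\ge\#\mathcal F/(2d)$. For $j\in U$, let $Z_j$ be the gap of a chosen edge of $\mathcal F$ at $j$. Under $\nu$, given the heights outside $U$, the $h_j$ with $j\in U$ are independent, and $Z_j$ equals $\pm h_j$ plus a constant.

The supremum of the conditional density of $h_j$ is at most its value at the lower endpoint plus the integral of the absolute value of its derivative. The $\nu$-mean of this supremum is therefore at most
\[
\varkappa_j=\sum_{e\text{ entering }j}\pi_e+\tau^{-2}\nu(|h_j-y_j|),
\]
and $\EE\varkappa_j\le C$ by (a) and (b). Conditioning reduces entropy, so Jensen's inequality shows that the entropy of $(Z_j)_{j\in U}$ under $\nu$ is at least $-\sum_j\log\varkappa_j$. This vector is log-concave, and Lemma~\ref{B:lc}(b) yields
\[
\nu(Z_j\le\epsilon\text{ for all }j\in U)\le\prod_{j\in U}(3\epsilon\varkappa_j)\le\Big(\frac{3\epsilon}{k}\sum_{j\in U}\varkappa_j\Big)^k .
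\]
With probability at least $1/2$, the right side is at most $(C\epsilon)^k$. Lemma~\ref{B:probit} now gives (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:soft}]
Let $\cC_t(j)$ be the component of $j$ in the graph of edges with gap at most $t$. There are at most $C^k$ connected sets of $k$ edges at $j$. By Lemma~\ref{L:basic}(c), we can therefore fix $\epsilon>0$ such that $\cC(j):=\cC_\epsilon(j)$ satisfies $\EE(\#\cC(j))^3\le C$. Define
\[
\psi_j(h)=\frac2\epsilon\int_{\epsilon/2}^\epsilon\frac1{\#\cC_t(j)}\sum_{i\in\cC_t(j)}\phi_i\,dt .
\]
Then $\nabla_e\psi=0$ whenever $g_e\le\epsilon/2$. Changing one height by $\delta$ changes the graph only for a set of thresholds $t$ of measure at most $2d|\delta|$. Hence $\psi$ is Lipschitz. If $o_j$ is the oscillation of $\phi$ on $\cC(j)$, then almost everywhere
\[
|\psi_j-\phi_j|\le o_j,\qquad|\partial\psi_j/\partial h_i|\le(4d/\epsilon)o_j\Ind\{i\in\cC(j)\},\qquad o_j^2\le\#\cC(j)\sum_{e\subset\cC(j)}(\nabla_e\phi)^2 .
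\]
Consequently,
\begin{equation}\label{field}
\EE\big(\|\psi-\phi\|^2+\|D\psi\|^2\big)\lesssim\|\nabla\phi\|^2 .
\end{equation}

For small $|t|$, the map $h\mapsto h+t\psi(h)$ is a bi-Lipschitz injection of $\Omega$ into itself, since it leaves small gaps unchanged. A change of variables and Jensen's inequality give, for any $v$,
\[
\log\nu(e^{t\ip vh})\ge\nu\Big(t\ip{v}{h+t\psi}-\frac{\|h+t\psi-y\|^2-\|h-y\|^2}{2\tau^2}+\log\det(I+tD\psi)\Big).
\]
Add the inequalities for $t$ and $-t$, divide by $t^2$, and let $t\to0$. As $\mathrm{tr}((D\psi)^2)\le\|D\psi\|^2$, we obtain
\begin{equation}\label{CR}
\ip v{\Sigma v}\ge2\nu(\ip v\psi)-\mathcal E,\qquad\mathcal E=\nu\big(\tau^{-2}\|\psi\|^2+\|D\psi\|^2\big).
\end{equation}
With $v=\tau^{-2}\phi$, this reads $\ip\phi{(I-S)\phi}\le\nu(\|\psi-\phi\|^2+\tau^2\|D\psi\|^2)$. The first assertion follows from \eqref{field}.

For the second, take $\phi_j=G_{j0}/G_{00}\ge0$, for which $\tau^{-2}\|\phi\|^2+\|\nabla\phi\|^2=1/G_{00}$. Then $\EE\mathcal E\lesssim1/G_{00}$ and $\psi_0\ge1/\#\cC(0)$. Optimizing \eqref{CR} over $v$ supported at the origin gives
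\[
\Sigma_{00}^{-1}\le\mathcal E/\nu(\psi_0)^2\le\mathcal E\,\{\nu(\#\cC(0))\}^2 .
\]
Apply Markov's inequality to each factor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:stiff}]
If $\tau$ is bounded, the claim holds with $r_e=1$ because $\Sigma\le\tau^2I$. We may thus assume that $\tau$ exceeds a large constant. We identify small cubes of $\TT$ with cubes of $\ZZ^d$, and write $\vartheta_j=\ip aj+h_j$ there.

Call a site \emph{calm} if $|h_j-y_j|\le\tau^{3/2}$. By Lemma~\ref{L:basic}(b), this fails with probability $O(e^{-c\tau})$. For an integer $r\ge2$, call a cube \emph{$r$-regular} if all its gaps lie in $[e^{-r},\sqrt r]$, and $\vartheta$ rises by at least $2\sqrt r$ along each of its increasing paths with $r$ edges. Call an edge $e=(p,p')$ \emph{$r$-free} if the cube $\{|i-p'|\le r+1\}$ is $r$-regular and all its sites are calm.

\smallskip
\emph{Step 1: a free edge can be closed by a local move.} We claim that, for every $\Psi\in H^1(\nu)$ with zero trace on the facet $\{g_e=0\}$,
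\begin{equation}\label{local}
\nu(\Psi^2\Ind\{e\text{ is $r$-free}\})\le C_r\,\nu(\|D\Psi\|^2),\qquad\pi_e\ge c_r\,\nu(e\text{ is $r$-free}).
\end{equation}
Fix a configuration in which $e$ is $r$-free, and freeze the heights outside $B=\{|i-p'|\le r\}$. Let $\mathcal K\subset\RR^B$ be the convex set of allowed values of the other heights. Each $\vartheta_i$, $i\in B$, must lie between two frozen values in the regular cube, so $\mathcal K$ has diameter at most $C_r$. By calmness, the conditional density varies on $\mathcal K$ by a factor of at most $C_r$.

On the set $B'=\{i\preceq p':|i-p'|_1\le r\}$, replace $\vartheta_i$ by
\[
\vartheta_i'=\min\{\vartheta_i,\ \vartheta_p-r^{-1}|i-p'|_1\Ind\{i\ne p\}\}.
\]
The gap of $e$ becomes zero. Along every other edge within $B'$, both terms of the minimum increase by at least $e^{-r}$, and hence so does $\vartheta'$. The gaps of edges leaving $B'$ can only grow. An edge entering $B'$ ends at a site with $|i-p'|_1=r$, and that site is unchanged because $\vartheta_i\le\vartheta_{p'}-2\sqrt r\le\vartheta_p-1$.

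Thus $\mathcal K$ contains a half-ball of radius $e^{-r}/2$ whose flat side lies in $\{g_e=0\}$. This bounds the conditional density of $g_e$ at $0+$ from below. On the half-ball, the squared $L_2$-norm of $\Psi$ is at most $C_r$ times that of its gradient, since $\Psi$ vanishes on the flat side. The Poincar\'e inequality on a convex set, whose constant depends only on the diameter \cite{pw}, extends this bound to $\mathcal K$. Integrating over the frozen heights proves \eqref{local}.

\smallskip
\emph{Step 2: large gaps are jointly rare.} A path of $r$ edges that rises by less than $2\sqrt r$ has at least $r/2$ gaps not exceeding $4/\sqrt r$. Hence Lemma~\ref{L:basic} and a union bound give a constant $r_1$ such that $\PP(e\text{ is $r_1$-free})\ge7/8$ for large $\tau$. By \eqref{local} and Markov's inequality, $\PP(\pi_e<c)\le1/4$. For any edge set $\mathcal F$, it follows that $\sum_{e\in\mathcal F}\pi_e\ge c\#\mathcal F/2$ with probability at least $1/2$.

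The function $t\mapsto\nu(\min_{e\in\mathcal F}g_e>t)$ is log-concave by Pr\'ekopa's theorem. At $t=0$ it has value $1$ and right derivative $-\sum_{\mathcal F}\pi_e$. It is therefore at most $\exp(-t\sum_{\mathcal F}\pi_e)$, and Lemma~\ref{B:probit} gives
\begin{equation}\label{large}
\PP(g_e>t\text{ for all }e\in\mathcal F)\le Ce^{-ct\#\mathcal F}.
\end{equation}

We now choose a second radius $r$. Tile $\ZZ^d$ by blocks of side $r$, and call a block \emph{bad} if its $(r+1)$-neighborhood is not $r$-regular. Any $N$ given blocks in a cube of radius $\tau$ are all bad with probability at most $\delta_r^N$, where $\delta_r\to0$ as $r\to\infty$. To see this, select $N/C$ of them with disjoint neighborhoods. At least a third of these must violate the same one of the three requirements. Sum over this subfamily, and over a violating edge or path in each member. By \eqref{large} and Lemma~\ref{L:basic}(c), each member contributes a factor
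\[
Cr^de^{-c\sqrt r},\qquad Cr^d(Ce^{-r})^c,\qquad\text{or}\qquad Cr^d(2d)^r(C/\sqrt r)^{cr/2},
\]
according to the requirement, and all three tend to zero. Fix $r$ with $3^d\delta_r\le1/2$.

\smallskip
\emph{Step 3: conductances.} Let $\psi$ be the field given by Lemma~\ref{B:bochner} for the vector $v$. For a site $j$, let $e(j)$ be the entering edge with the smallest gap. Let $l_j$ be the sum of that gap and the smallest gap of an edge leaving $j$. Given all other heights, $h_j$ ranges over an interval of length $l_j$, and $\nabla_{e(j)}\psi$ vanishes at its lower end. If $j$ is calm and $l_j\le\sqrt\tau$, the conditional density varies by a bounded factor on this interval. The conditional mean of $(\nabla_{e(j)}\psi)^2$ is then at most $Cl_j^2$ times that of its squared derivative.

For an edge $e$ entering $j$, define
\[
\kappa_e=\tau^{-2}+\Ind\{e\text{ is $r$-free}\}+(1+l_j)^{-2}\Ind\{e=e(j),\ j\text{ is calm},\ l_j\le\sqrt\tau\}.
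\]
The preceding bound, \eqref{local} with $\Psi=\nabla_e\psi$, and Lemma~\ref{B:bochner} give
\begin{equation}\label{energy}
\nu\Big(\tau^{-2}\|\psi\|^2+\sum_e\kappa_e(\nabla_e\psi)^2\Big)\lesssim\nu\big(\tau^{-2}\|\psi\|^2+\|D\psi\|^2\big)\le\ip v{\Sigma v}.
\end{equation}

\smallskip
\emph{Step 4: connectivity.} For $e=(p,p')$, let $R_e$ be the least integer $R\ge1$ such that $p$ and $p'$ are joined, within distance $R$ of $p$, by edges $e'$ with $\kappa_{e'}\ge R^{-8}$. We claim that
\begin{equation}\label{tail}
\PP(R_e>R)\le Ce^{-cR}.
\end{equation}
Since $\kappa_e\ge\tau^{-2}$, we have $R_e\le\lceil\tau^{1/4}\rceil$. So we may assume that $C\le R\le\tau^{1/4}$. Outside an event of probability $O(e^{-cR})$, all sites within distance $2R$ of $p$ are calm and all gaps there are at most $R$. Then $\kappa_{e(j)}\ge(1+2R)^{-2}\ge R^{-8}$ for $|j-p|\le R$. If $d=1$, then $e=e(p')$ and \eqref{tail} follows.

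Let $d\ge2$. Let $\mathcal H$ consist of the blocks containing $p$ and $p'$, together with all bad blocks joined to them by $*$-paths of bad blocks (see Lemma~\ref{B:boundary}). By Step 2 and a count of $*$-paths, $\mathcal H$ lies within distance $R/2$ of $p$, except with probability $O(e^{-cR})$. Its exterior boundary contains no bad block and is connected, by Lemma~\ref{B:boundary}. All sites in these boundary blocks are therefore joined by $r$-free edges.

From $p$, repeatedly step down along the edge $e(j)$ of the current site $j$. This path in $\ZZ^d$ is coordinatewise decreasing and unbounded. Just after its last visit to $\mathcal H$, it lies in the exterior boundary, and until then it stays within distance $R$ of $p$. The same holds for the path from $p'$. Joining the two paths through the boundary proves \eqref{tail}.

\smallskip
\emph{Step 5: conclusion.} Apply the Cauchy--Schwarz inequality along the path defining $R_e$, which has $O(R_e^d)$ edges. This gives
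\[
R_e^{-2d-9}(\nabla_e\psi)^2\lesssim\sum_{e'}(1+\dist(e,e'))^{-d-1}\kappa_{e'}(\nabla_{e'}\psi)^2 .
\]
The kernel is summable over $e$. By \eqref{energy}, $\nu(\sum_eR_e^{-2d-9}(\nabla_e\psi)^2)\lesssim\ip v{\Sigma v}$. Put $r_e=\nu(R_e^{2d+9})$, which does not depend on $v$ and satisfies $\EE r_e^2\le C$ by \eqref{tail}. Then
\[
\ip v{\Sigma v}=\nu\big(\ip{v-\nabla\trans w}\psi+\ip w{\nabla\psi}\big)\lesssim\Big(\tau^2\|v-\nabla\trans w\|^2+\sum_er_ew_e^2\Big)^{1/2}\ip v{\Sigma v}^{1/2},
\]
which is the assertion.
\end{proof}

\section{Appendix: Supporting Results}\label{app:B}

\begin{lemma}[Known results]\label{B:lc}
\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm\cite{lv,bp}} A real log-concave variable $Z$ has density at most $(\Var Z)^{-1/2}$, and $\mathrm P(Z\le\mathrm EZ)\in[1/e,1-1/e]$. If $Z\ge0$, then $\mathrm EZ^k\le k!(\mathrm EZ)^k$ for positive integers $k$, and its density at $0+$ is at most $1/\mathrm EZ$.
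\item[\rm(b)] {\rm\cite{bm}} A log-concave density on $\RR^k$ with entropy $H$ is bounded by $e^{k-H}$.
\item[\rm(c)] {\rm\cite{prekopa,caffarelli}} Marginals of log-concave functions are log-concave. A law with a log-concave density relative to the standard normal law is the image of that law under a $1$-Lipschitz map, which is nondecreasing in dimension one.
\item[\rm(d)] {\rm\cite{ledoux}} If $\Psi$ is a $1$-Lipschitz function of a standard normal vector and $\mathrm P(\Psi\le M)\ge1/2$, then $\mathrm P(\Psi>M+t)\le\Phi(-t)$ for $t\ge0$. Also, $\mathrm Ee^{t(\Psi-\mathrm E\Psi)}\le e^{t^2/2}$ for all real $t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{B:probit}
Let $A$ be a fixed Borel set with $0<\nu_b(A)<1$. Then $\Phi^{-1}(\nu_b(A))$ is a $1$-Lipschitz function of $\xi$. Consequently, for any fixed Borel set $A$, the bound $\PP(\nu_b(A)\le p)\ge1/2$ implies $\PP(h\in A)\le Cp^{1/8}$.
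\end{lemma}

\begin{proof}
The derivative of $\nu_b(A)$ along a unit vector $u$ is $\Cov_\nu(\Ind_A,W)$, where $W=\ip uh/\tau$. By Lemma~\ref{B:lc}(c), $W$ has the law of $t(Z)$, with $Z$ standard normal and $t$ nondecreasing and $1$-Lipschitz. Let $z$ satisfy $\Phi(-z)=\nu_b(A)$. Among sets of given probability, an upper level set of $W$ maximizes the covariance. Since $Z-t(Z)$ is nondecreasing in $Z$,
\[
\Cov_\nu(\Ind_A,W)\le\Cov(\Ind\{Z>z\},t(Z))\le\Cov(\Ind\{Z>z\},Z)=\Phi'(z).
\]
This proves the first claim. For the second, we may assume that $p=\Phi(-z)$ with $z\ge0$. By Lemma~\ref{B:lc}(d), $\nu_b(A)$ exceeds $\Phi(-z/2)$ with probability at most $\Phi(-z/2)$. Thus $\PP(h\in A)\le2\Phi(-z/2)\le e^{-z^2/8}$, while $p\ge ce^{-z^2}$.
\end{proof}

\begin{lemma}\label{B:comp}
On a finite set of sites, consider two probability densities proportional to $\prod_je^{W_j(h_j)}$ and $\prod_je^{\tilde W_j(h_j)}$, each restricted to positive gaps, with prescribed heights at any neighboring outside sites. If every $\tilde W_j-W_j$ is nondecreasing, and the prescribed heights for the second density are at least those for the first, then the second law is stochastically larger.
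\end{lemma}

\begin{proof}
Call the densities $p$ and $\tilde p$. If $h$ and $\tilde h$ satisfy the respective constraints, then so do $h\wedge\tilde h$ and $h\vee\tilde h$. Hence $p(h)\tilde p(\tilde h)\le p(h\wedge\tilde h)\tilde p(h\vee\tilde h)$. This is Holley's criterion for stochastic domination; see \cite{kr}.
\end{proof}

\begin{lemma}\label{B:bochner}
For each $\xi$ and each $v\in\RR^\TT$, there is a vector field $\psi$ with components in $H^1(\nu_b)$ such that $\nabla_e\psi$ has zero trace on $\{g_e=0\}$ for every $e$, and
\[
\ip v{\Sigma v}=\nu_b(\ip v\psi)\ge\nu_b\big(\tau^{-2}\|\psi\|^2+\|D\psi\|^2\big).
\]
\end{lemma}

\begin{proof}
The gaps around each coordinate circle of $\TT$ have a fixed sum. So $\Omega$ is the orthogonal product of the line $\RR\one$ and a bounded convex polytope $\Omega_0$, and $\nu_b$ is a product measure. For the component of $v$ along the line, take $\psi=\tau^2v$. It remains to treat $v\perp\one$ on $\Omega_0$.

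Let $\mathcal L=\Delta-\tau^{-2}\ip{h-y}{D}$, let $u$ be a variational solution of $-\mathcal Lu=\ip v{h-m}$ with Neumann boundary condition, and put $\psi=Du$. Testing the equation against $\ip vh$ gives the equality. On a smooth convex domain, the boundary term in Bochner's formula is nonnegative, so
\[
\Var\ip vh=\nu_b((\mathcal Lu)^2)\ge\nu_b(\|D^2u\|^2+\tau^{-2}\|Du\|^2).
\]
Now take smooth convex domains decreasing to $\Omega_0$, as in the proof of \cite[Theorem 3.2.1.3]{grisvard}. The centered solutions are bounded in $H^2(\Omega_0)$. A weak limit solves the variational problem on $\Omega_0$, and satisfies the inequality by lower semicontinuity. Being in $H^2$, it has zero normal derivative on each facet. On $\{g_e=0\}$ that derivative is a nonzero multiple of $\nabla_e\psi$.
\end{proof}

\begin{lemma}[Kesten; see \cite{timar}]\label{B:boundary}
Let $d\ge2$, and call two points of $\ZZ^d$ $*$-adjacent if their distance in the maximum norm is one. Let $\mathcal H$ be finite and $*$-connected. Its exterior boundary consists of the points outside $\mathcal H$ that are $*$-adjacent to it and are joined to infinity by a nearest-neighbor path avoiding $\mathcal H$. This set is connected by nearest-neighbor edges.
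\end{lemma}

\end{document}
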